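\documentclass[12pt, a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ho}{\mathring{h}}

\begin{document}

\title[Convex and Pinched Solutions to Free Boundary MCF]{Convex and Pinched Solutions to the Free Boundary Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider mean curvature flow with free boundary on an arbitrary hypersurface of a Riemannian manifold, both of bounded geometry. In every dimension $n\geq 2$, we show that a compact hypersurface whose principal curvatures exceed a constant determined by the background contracts to a round half-point. This was known for umbilic barriers in Euclidean space, by work of Stahl, and for surfaces in $\R^3$ with convex barrier, by work of Hirsch and Li. We reach the same conclusion in every codimension under a pinching condition of Andrews--Baker type. Following an idea of Lynch and Nguyen, we deduce convergence from the rigidity of pinched ancient solutions.
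\end{abstract}

\maketitle

\section{Introduction}

This paper concerns submanifolds which move by mean curvature while their boundary slides along a fixed barrier. Let $(\N^{n+k},\bar g)$ be a complete Riemannian manifold, and let $\Sb\subset\N$ be a properly embedded hypersurface with unit normal $\xi$. A family of immersions $F:\M^n\times[0,T)\to\N$ solves the free boundary mean curvature flow if
\begin{equation}\label{eqn_flow}
\p_tF=H \ \text{ in } \M, \qquad F\in\Sb \ \text{ and } \ \mu=\xi\circ F \ \text{ on } \p\M,
\end{equation}
where $H$ is the mean curvature vector and $\mu$ is the outward unit conormal. Throughout, $n\geq2$, $k\geq1$, the manifold $\M$ is compact and connected with nonempty boundary, and $T$ is maximal. We also assume that $(\N,\Sb)$ has bounded geometry: the injectivity radius of $\N$ and the normal injectivity radius of $\Sb$ are positive, and the curvature of $\N$ and the second fundamental form of $\Sb$ are bounded, as is each of their derivatives. Every closed two-sided hypersurface of Euclidean space, or of a closed manifold, is an example.

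The simplest solution is a hemisphere of radius $\sqrt{2n(T-t)}$ standing on a hyperplane. Write $\M_t:=F(\M,t)$. We say that a solution \emph{contracts to a round half-point} if $T<\infty$, the maps $F(\cdot,t)$ converge uniformly to a point $p\in\Sb$ as $t\to T$, and, in Fermi coordinates about $p$, the submanifolds $(2n(T-t))^{-1/2}\M_t$ converge smoothly up to the boundary to a unit $n$-hemisphere centred at the origin.

For closed hypersurfaces, Huisken proved that convexity leads to a round point in Euclidean space \cite{Hu84}. He showed that this remains true in a Riemannian manifold if the hypersurface is convex enough to overcome the ambient curvature \cite{Hu86}. Stahl \cite{St1}, \cite{St2} obtained the free boundary version of the first theorem when the barrier is a hyperplane or a round sphere. For general barriers there is a well developed theory of mean convex solutions \cite{Bu}, \cite{Ed}, \cite{EHIZ}, but it allows cylindrical singularities. The closest result to ours is due to Hirsch and Li \cite{HL}, who proved a free boundary version of Huisken's second theorem for surfaces in $\R^3$ with a \emph{convex} barrier, with convergence along a sequence of rescalings. They left open the cases of higher dimensions, of non-convex barriers, and of curved ambient spaces. Our main result settles all three.

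\begin{theorem}\label{thm_main}
Let $n\geq2$ and $k=1$. There is a constant $\Lambda$, depending only on $n$ and the bounds for the geometry of $(\N,\Sb)$, such that every solution of \eqref{eqn_flow} whose second fundamental form satisfies
\begin{equation}\label{eqn_convex}
h\geq\Lambda g
\end{equation}
at $t=0$ contracts to a round half-point.
\end{theorem}

Nothing is assumed about the sign of the curvature of $\Sb$, and $\Lambda$ does not depend on the ratios of the principal curvatures of $\M_0$. Strict convexity alone is not enough. Indeed, let $\Sb$ bound two disjoint balls in $\R^{n+1}$ which meet the unit sphere orthogonally. The part of the unit sphere outside these balls is a strictly convex free boundary hypersurface, and it is not a disc.

In higher codimensions, Andrews and Baker \cite{AB} replaced convexity by the condition $|h|^2\leq c_n|H|^2$, where
\[
c_n:=\min\left\{\frac{4}{3n},\frac{1}{n-1}\right\},
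\]
and Liu, Xu and Zhao \cite{LXZ} extended their convergence theorem to closed submanifolds of Riemannian manifolds. Nguyen and Vogiatzi \cite{NV} recently proved a free boundary theorem for flows of dimension $n\geq4$ in a round Euclidean ball. We treat arbitrary barriers.

\begin{theorem}\label{thm_codim}
Let $n\geq2$ and $k\geq1$. There is a constant $\Lambda$, depending only on $n$, $k$ and the bounds for the geometry of $(\N,\Sb)$, such that every solution of \eqref{eqn_flow} which satisfies
\begin{equation}\label{eqn_pinched}
|h|^2<c_n|H|^2-\Lambda|H|
\end{equation}
at $t=0$ contracts to a round half-point. In particular, $\M$ is diffeomorphic to a closed ball.
\end{theorem}

For $n\geq4$ the coefficient $c_n$ cannot be increased. To see this, cut $\mathbb S^{n-1}_s\times\mathbb S^1_1\subset\R^{n+2}$ along a hyperplane of symmetry and let $s\to0$. We make no attempt to optimise $\Lambda$, so our theorems do not contain those of \cite{St2} and \cite{NV}, where the special barrier makes a largeness assumption unnecessary.

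Our strategy comes from Lynch and Nguyen \cite{LN}. They observed that, once uniform pinching is known to persist, convergence follows from two facts: complete pinched submanifolds are compact, and compact pinched ancient solutions are shrinking spheres. This is well suited to \eqref{eqn_flow}, because the barrier becomes flat in a blow-up limit and can then be removed by reflection. It spares us the boundary versions of Stampacchia iteration and of the gradient estimate which are used in \cite{HL}.

The remaining task is to preserve pinching. As in \cite{Ed} and \cite{HL}, we perturb $h$ so as to remove its mixed components along the boundary. Even then, the conormal derivative of the least principal curvature contains a term of size $H$, which has the wrong sign where the barrier is concave. Under \eqref{eqn_pinched} we cancel such terms using a boundary layer of width $|H|^{-1}$. This costs a gradient term which is not available under \eqref{eqn_convex}, a condition that admits very thin hypersurfaces resembling the ancient pancakes of \cite{BLT}. Our main new ingredient, Lemma \ref{lem_flux}, bounds the accumulated effect of the bad term by interpreting it as a weighted volume swept out in the barrier.

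Section 2 collects the evolution equations and boundary identities. We prove that pinching persists in Section 3 for hypersurfaces, and in Section 4 for arbitrary codimension. In Section 5 we pass to ancient solutions and prove both theorems.

\section{Preliminaries}

Unless stated otherwise, $C$ and the constants implicit in $O(\cdot)$ depend only on $n$, $k$ and the bounds for the geometry. Fix a smooth function $d$ on $\N$, with bounded derivatives, which near $\Sb$ is the signed distance with $\bar\nabla d=-\xi$ on $\Sb$. We extend $\xi$ as $-\bar\nabla d$ and put $L:=\bar\nabla\xi$.

Fermi coordinates $X=(x_1,\dots,x_{n+k})$ about $p\in\Sb$ consist of $x_1=d$ together with normal coordinates for $\Sb$ at $p$, extended to be constant along normal geodesics. They are defined on a ball $B_{r_0}$ whose radius is independent of $p$. In this ball the barrier is $\Pi:=\{x_1=0\}$, and $\xi=-\p_1$ is normal to $\Pi$ for both $\bar g$ and the Euclidean metric. Moreover, $\bar g_{ab}=\delta_{ab}+O(|X|)$, and the derivatives of $\bar g_{ab}$ are bounded.

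We write $\nabla$ and $\nabla_t$ for the metric connections induced on $T\M$ and $N\M$ by orthogonal projection, as in \cite{AB}, and $\ho$ for the traceless part of $h$. When discussing convex hypersurfaces we regard $h$ and $H$ as scalar-valued, so that $\p_tF=-H\nu$, where $\nu$ is the outward normal.

\subsection{Evolution equations}
The following equations can be found in \cite{Hu86}, \cite{AB} and \cite{LXZ}:
\begin{align}
(\nabla_t-\Delta)h&=h*h*h+O(1+|h|),\label{eqn_h}\\
(\nabla_t-\Delta)H&=\langle H,h_{ij}\rangle h_{ij}+O(|H|),\label{eqn_H}\\
(\p_t-\Delta)|h|^2&=-2|\nabla h|^2+2R_1+O(1+|h|^2),\notag\\
(\p_t-\Delta)|H|^2&=-2|\nabla H|^2+2R_2+O(|H|^2).\notag
\end{align}
When $k=1$, the cubic term in \eqref{eqn_h} is $|h|^2h$. Where $H\neq0$, let $h_1$ be the component of $h$ in the direction of $H$, and let $h_-$ be the remainder. Andrews and Baker \cite{AB} show that the quartic terms $R_1$ and $R_2$ satisfy
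\begin{equation}\label{eqn_R}
R_2=|h_1|^2|H|^2,\qquad R_1\leq|h_1|^4+4|\ho_1|^2|h_-|^2+\tfrac32|h_-|^4.
\end{equation}
Let $0<c\leq\frac4{3n}$ and $q:=|h|^2-c|H|^2$. At points where $q\leq0$ it follows that
\[
R_1-cR_2\leq|h_1|^2q+|h_-|^2\left(3|\ho|^2-\tfrac1n|H|^2\right)\leq|h_1|^2q.
\]
By the Codazzi equation, $\nabla h$ is totally symmetric up to a bounded error. The usual trace inequality \cite{Hu84} therefore reads $|\nabla H|\leq(\frac{n+2}3)^{1/2}|\nabla h|+C$. Since $c\,\frac{n+2}3\leq\frac89$, we obtain
\begin{equation}\label{eqn_q}
(\p_t-\Delta)q\leq-\tfrac15|\nabla h|^2+2|h_1|^2q+C(1+|h|^2)\qquad\text{where } q\leq0.
\end{equation}
All of the error terms above vanish in Euclidean space.

\begin{lemma}\label{lem_ambient}
Let $\bar Y$ be an ambient tensor field which is bounded in $C^2$, and let $Y$ be a component of $\bar Y\circ F$ with respect to the splitting $T\M\oplus N\M$. Then
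\[
|\nabla Y|\leq C(1+|h|),\qquad|(\nabla_t-\Delta)Y|\leq C(1+|h|^2),
\]
where $C$ also depends on the $C^2$ bound.
\end{lemma}

\begin{proof}
On $T\M\oplus N\M$ we have $\bar\nabla_i=\nabla_i+\omega_i$ and $\bar\nabla_t=\nabla_t+\omega_t$. Here $\omega_i$ and $\omega_t$ are the skew-symmetric endomorphisms which interchange the two summands and send a tangent vector $v$ to $h(e_i,v)$ and $\nabla_vH$ respectively. This gives the first bound. We also have $(\bar\nabla_t-\bar\Delta)(\bar Y\circ F)=-\tr_g\bar\nabla^2\bar Y$. Hence derivatives of $h$ enter $(\nabla_t-\Delta)Y$ only through $\omega_t-\nabla_i\omega_i$, which is bounded by the Codazzi equation.
\end{proof}

\subsection{Boundary identities}
Differentiating $\mu=\xi\circ F$ along the boundary and in time, and taking normal components, gives
\begin{equation}\label{eqn_bdry}
h(\mu,v)=(Lv)^\perp\ \text{ for } v\in T\p\M,\qquad\nabla_\mu H=(LH)^\perp.
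\end{equation}
We use the perturbation introduced for hypersurfaces by Edelen \cite{Ed},
\[
\tilde h:=h+P,\qquad P(v,w):=-\langle v,\xi\rangle(Lw)^\perp-\langle w,\xi\rangle(Lv)^\perp.
\]
The tensor $P$ is bounded, and Lemma \ref{lem_ambient} applies to it. Together with \eqref{eqn_h} this yields
\begin{equation}\label{eqn_perturb}
\big|(\p_t-\Delta)(|\tilde h|^2-|h|^2)\big|\leq C(1+|h|)^3+C(1+|h|)|\nabla h|.
\end{equation}

\begin{lemma}\label{lem_bdry}
For $t>0$ and unit vectors $v,w\in T\p\M$ we have $\tilde h(\mu,v)=0$ and
\[
|\nabla_\mu\tilde h(v,w)|+|\nabla_\mu\tilde h(\mu,\mu)|\leq C(1+|h|).
\]
In particular, $\p_\mu|\tilde h|^2=O(1+|h|^2)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eqn_bdry}. Differentiating it along the boundary gives
\[
\nabla_v\tilde h(\mu,w)=\langle Lv,w\rangle\tilde h(\mu,\mu)-\tilde h((Lv)^\top,w).
\]
Since $\nabla P=O(1+|h|)$, the Codazzi equation now bounds $\nabla_\mu\tilde h(v,w)$. The bound for $\nabla_\mu\tilde h(\mu,\mu)$ follows by taking a trace and using the second identity in \eqref{eqn_bdry}.
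\end{proof}

\subsection{Existence and compactness}\label{sec_compact}
Near a boundary point we can write the solution, in Fermi coordinates, as a graph over a half-ball in its tangent plane. That plane contains $\p_1$, and \eqref{eqn_flow} takes the form
\[
\p_tu=a^{ij}(x,u,Du)D_{ij}u+b(x,u,Du),\qquad D_1u=0\ \text{ on }\{x_1=0\}.
\]
The principal part is scalar and the boundary condition is linear. Schauder theory for the Neumann problem \cite[Chapter IV]{LSU} thus applies to each component of $u$, and Stahl's basic theory \cite{St1} holds in every codimension (cf. \cite{Ed} and \cite[Appendix A]{NV}). We use the following standard consequences.

First, a smooth immersion satisfying the boundary conditions generates a unique maximal solution. It is smooth for $t>0$, and $h$ is continuous up to $t=0$. A bound for $|h|$ controls $D^2u$ and $\p_tu$ on half-balls of definite size, hence the H\"older norms of the coefficients, and hence all higher derivatives. In particular, $|h|$ is unbounded if $T<\infty$.

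Second, suppose that $t_j\to T$, $\lambda_j\to\infty$ and $|h|\leq\lambda_j$ on $\M\times[0,t_j]$. Dilate the flow parabolically by $\lambda_j$ about points $(x_j,t_j)$. Then a subsequence converges smoothly, in the pointed sense, to a complete connected solution in $\R^{n+k}$ defined for times in $(-\infty,0]$. The limit either has no boundary, or has free boundary on a hyperplane. In the latter case the even extension of $u$ is a classical, and therefore smooth, solution. Reflection then produces a complete smooth solution without boundary, which we call the double.

\section{Curvature Pinching for Hypersurfaces}

In this section $k=1$. Our aim is the following estimate.

\begin{proposition}\label{prop_convex}
There is a constant $\Lambda_0$, depending only on $n$ and the bounds for the geometry, with the following property. If \eqref{eqn_convex} holds at $t=0$ for some $\Lambda\geq\Lambda_0$, then $T\leq C\Lambda^{-2}$, and there is an $\e>0$, depending on $\M_0$, such that
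\[
h\geq\left(\e H+\tfrac14\Lambda\right)g\quad\text{and}\quad H\geq\tfrac12\Lambda\qquad\text{on }\M\times[0,T).
\]
\end{proposition}

\subsection{Reduction to convex bodies}
We first show that a very convex solution is half of a family of Euclidean convex bodies. Hats denote quantities computed with the Euclidean metric of a Fermi chart.

\begin{lemma}\label{lem_bodies}
Suppose that $h\geq\frac14\Lambda g$ on $\M\times[0,t_0]$, with $\Lambda$ large, and take Fermi coordinates about a point of $F(\p\M,t_0)$. Then for each $\tau\in[0,t_0]$, the map $F(\cdot,t_0-\tau)$ is an embedding onto $\p\Omega_\tau\cap\{x_1\geq0\}$, where $\Omega_\tau\subset B_{C/\Lambda}$ is a convex body which is symmetric about $\Pi$ and has $C^2$ boundary of positive curvature. The outward Euclidean normal speed $V$ of $\p\Omega_\tau$ with respect to $\tau$ satisfies
\begin{equation}\label{eqn_speed}
V/H=1+O(\Lambda^{-1}),\qquad V/\hat H=1+O(\Lambda^{-1}).
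\end{equation}
Moreover, $t_0\leq C\Lambda^{-2}$.
\end{lemma}

\begin{proof}
Comparing the two Hessians of a local defining function gives
\begin{equation}\label{eqn_compare}
\hat h=(1+O(|X|))h+O(1).
\end{equation}
Taking $r_0$ small, we thus have $\hat h\geq C^{-1}\Lambda\hat g$ inside the chart. There the metric $\hat g$ has sectional curvature at least $C^{-2}\Lambda^2$. The boundary is totally geodesic for $\hat g$, because $\M_t$ meets $\Pi$ orthogonally. By Bonnet's argument, no $\hat g$-shortest path in the chart is longer than $\pi C/\Lambda$. Since $\M$ is connected, any $\M_t$ which meets $B_{r_0/2}$ therefore lies in the chart and has diameter $O(\Lambda^{-1})$.

Reflecting such an $\M_t$ in $\Pi$ gives a $C^2$ immersion of a closed connected manifold with positive definite second fundamental form. By Hadamard's theorem, this is an embedding onto the boundary of a convex body. These bodies grow as $t$ decreases, so they continue to contain the origin. By continuity, they exist and lie in $B_{C/\Lambda}$ for all $t\in[0,t_0]$. Now \eqref{eqn_speed} follows from \eqref{eqn_compare} and $h\geq\frac14\Lambda g$. Since $V\geq\frac12\hat H$, comparison with an enclosing sphere bounds $t_0$.
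\end{proof}

\subsection{A flux estimate}
The next lemma is purely Euclidean. We write $X=(x,z)\in\R^n\times\R$ and
\[
\rho_\tau(X):=(4\pi\tau)^{-\frac n2}e^{-\frac{|X|^2}{4\tau}}.
\]
The hypothesis says that the top of $\Omega_\tau$ is almost flat at the scale $\sqrt\tau$. The point is that the conclusion is independent of the number of scales involved, although the bodies may be arbitrarily thin. We control thin bodies through the concavity of their thickness, a device which also appears in Wang's work on convex ancient solutions \cite{Wa}.

\begin{lemma}\label{lem_flux}
There are positive constants $\delta$ and $C_0$, depending only on $n$, with the following property. Let $\Omega_\tau\subset\R^{n+1}$, $\tau\in[0,\tau_1]$, be convex bodies which are symmetric about $\Pi$. Suppose that their boundaries are $C^2$ in space and $C^1$ in $\tau$, have positive curvature, and move outward with a speed $V$ satisfying $|V/\hat H-1|\leq\delta$. If
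\begin{equation}\label{eqn_flat}
\int_{\p\Omega_\tau\cap\{|\hat\nu-\p_z|\leq\delta\}}\rho_\tau\geq1-\delta\qquad\text{for all }\tau\in(0,\tau_1],
\end{equation}
then
\begin{equation}\label{eqn_flux}
\int_0^{\tau_1}\int_{\p\Omega_\tau\cap\Pi}V\rho_\tau\,d\mathcal H^{n-1}\,d\tau\leq C_0.
\end{equation}
\end{lemma}

\begin{proof}
We will choose $K=K(n)$ large, and then $\delta$ small. In this proof $C$ depends only on $n$, and not on $K$, and $B_s$ and $\Delta$ refer to $\R^n$. By symmetry, $\hat\nu$ is tangent to $\Pi$ along $\Pi$. Hence $V\,d\mathcal H^{n-1}d\tau$ is Lebesgue measure on the region of $\Pi$ swept out by $\p\Omega_\tau$, and each point is swept at most once. We call the integral in \eqref{eqn_flux} the flux. It is invariant under parabolic scaling.

Write $\Omega_\tau=\{(x,z):x\in E_\tau,\ v(x,\tau)\leq z\leq u(x,\tau)\}$, with $u$ and $-v$ concave. In the interior of $E_\tau$ we have
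\[
\p_\tau u=-\frac V{\hat H}\left(\delta_{ij}-\frac{D_iuD_ju}{1+|Du|^2}\right)D_{ij}u,
\]
so concavity gives
\begin{equation}\label{eqn_graph}
\frac{1-\delta}{1+|Du|^2}(-\Delta u)\leq\p_\tau u\leq(1+\delta)(-\Delta u).
\end{equation}
The same inequalities hold for $-v$.

\emph{Step 1.} We claim that, if $\delta$ is small depending on $K$, then
\begin{equation}\label{eqn_top}
B_{K\sqrt\tau}\subset E_\tau\quad\text{and}\quad|u(\cdot,\tau)|\leq\sqrt\tau/K\ \text{ on }B_{K\sqrt\tau}
\end{equation}
for all $\tau\in(0,\tau_1]$. Scale so that $\tau=1$, and let $\gamma$ be the probability measure $\rho_1(x,0)\,dx$ on $\R^n$. The domain of integration in \eqref{eqn_flat} lies in the part of the upper graph where $|Du|\leq2\delta$, so
\[
\int_{\{|Du|\leq2\delta\}}e^{-u^2/4}\,d\gamma\geq1-2\delta.
\]
Thus the set $G\subset E_1$ on which $|Du|\leq2\delta$ and $|u|\leq\frac1{2K}$ satisfies
\[
\big(1-e^{-1/(16K^2)}\big)\gamma(\R^n\setminus G)\leq2\delta.
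\]
For small $\delta$, it follows that $G$ meets every unit ball centred in $B_{K+2}$. The convex hull of $G$ then contains $B_K$, and $u\geq-\frac1{2K}$ there by concavity. Since $u$ lies below its tangent planes at points of $G$, we also have $u\leq\frac1{2K}+2\delta$ on $B_K$. This proves \eqref{eqn_top}.

\emph{Step 2.} Next we treat the scales at which $\Omega_\tau$ is thin. The thickness $W:=u-v$ is concave and nonnegative on $E_\tau\supset B_{K\sqrt\tau}$. Consequently,
\begin{equation}\label{eqn_thick}
\left(1-\frac{|x|}{K\sqrt\tau}\right)W(0,\tau)\leq W(x,\tau)\leq\left(1+\frac{|x|}{K\sqrt\tau}\right)W(0,\tau),\qquad x\in E_\tau.
\end{equation}
Let $m(\tau)>0$ be the mean value of $W(\cdot,\tau)$ over $B_{\sqrt\tau}$. For $K\geq10$ we have $m\leq W(0,\cdot)\leq2m$, and on $B_{\sqrt\tau}$,
\[
|DW|\leq\frac W{(K-1)\sqrt\tau}\leq\frac{2m}{K\sqrt\tau}.
\]
By \eqref{eqn_graph}, $\p_\tau W\leq-2\Delta W$. For $K\geq16n+4$, the divergence theorem gives
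\[
m'(\tau)=\frac1{|B_{\sqrt\tau}|}\int_{B_{\sqrt\tau}}\left(\p_\tau W+\frac{x\cdot DW}{2\tau}\right)dx\leq\frac{4n+1}{K\tau}\,m\leq\frac m{4\tau}.
\]
In terms of the scale-invariant thickness $\theta:=m/\sqrt\tau$, this says that $\tau^{1/4}\theta$ is nonincreasing. In particular $\theta\to\infty$ as $\tau\to0$. Let $\tau_*$ be the largest $\tau\in(0,\tau_1]$ with $\theta(\tau)\geq K$. Then
\[
\theta(\tau)\leq K(\tau_*/\tau)^{\frac14}\qquad\text{for }\tau_*<\tau\leq\tau_1.
\]
For $s\in[\tau/2,\tau]$ we have $\rho_s\leq2^{n/2}\rho_\tau$, and the region swept during this interval lies in $\Omega_\tau\cap\Pi$. By \eqref{eqn_thick}, the flux over $[\tau/2,\tau]$ is at most
\[
C\tau^{-\frac n2}\int_{E_\tau\cap\{x_1=0\}}W(x,\tau)e^{-\frac{|x|^2}{4\tau}}\,d\mathcal H^{n-1}\leq C\theta(\tau).
\]
Summing over those $\tau=2^{-j}\tau_1$ which exceed $\tau_*$, we find that the flux over $[\tau_*,\tau_1]$ is at most $CK$.

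\emph{Step 3.} It remains to bound the flux over $[0,\tau_*]$. Scale so that $\tau_*=1$. By \eqref{eqn_top} and \eqref{eqn_thick}, we have $|u(\cdot,1)|\leq1/K$ and $W(\cdot,1)\geq K/2$ on $B_{K/2}$. So $\Omega_1$ contains the ball of radius $R:=K/8$ centred at $(0,-R-1/K)$. Since $V\leq2\hat H$, comparison with shrinking spheres shows that each $\Omega_\tau$, $\tau\in[0,1]$, contains the concentric ball of radius $\sqrt{R^2-4n}$. As $\Omega_\tau\subset\Omega_1$, we conclude that
\[
|u|\leq C/K\quad\text{and}\quad v\leq-1\qquad\text{on }B_4\times[0,1].
\]
By concavity, $|Du|\leq C/K$ on $B_3\times[0,1]$. There \eqref{eqn_graph} says that $u$ solves $\p_tu=a\Delta u$ in the time variable $t=-\tau$, with $|a-1|\leq\delta+CK^{-2}$. If $K$ is large and $\delta$ is small, the interior $W^{2,1}_p$ estimate for the heat equation with $p=4(n+2)$ holds for this equation too, by perturbation. Combining it with the parabolic Sobolev embedding \cite[Chapters II and IV]{LSU} gives
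\[
u(x,\tau)-u(x,0)\leq C\tau^{\frac34}\qquad\text{on }B_1\times[0,1].
\]
The upper graph over $B_1$ therefore contributes at most
\[
C\tau^{-\frac n2}\int_{\R^{n-1}}\tau^{\frac34}e^{-\frac{|x|^2}{4\tau}}\,dx\leq C\tau^{\frac14}
\]
to the flux over $[\tau/2,\tau]$, and this is summable over $\tau=2^{-j}$. For $\tau\leq1$, the rest of $\p\Omega_\tau$ lies in $\{|X|\geq1\}$, where $\rho_\tau\leq Ce^{-|X|^2/8}$. Its total contribution is at most $C\int_\Pi e^{-|X|^2/8}\leq C$.
\end{proof}

\subsection{Preservation of pinching}
If convexity deteriorates, the flux into some boundary point must be large. We will see that it can only become large while the solution looks flat, which Lemma \ref{lem_flux} forbids.

\begin{proof}[Proof of Proposition \ref{prop_convex}]
Let $\e:=\Lambda/(8\max_{\M_0}H)$, so that $\e\leq\frac1{8n}$. No constant below depends on $\e$. Define
\[
A:=\tilde h-\e Hg,\qquad w:=-\log\tr e^{-A}.
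\]
If $\lambda_1$ is the least eigenvalue of $A$, then $\lambda_1-\log n\leq w\leq\lambda_1$. As a function of $A$, the quantity $w$ is smooth and concave, and its derivative $e^{-A}/\tr e^{-A}$ is positive definite with trace one. For large $\Lambda$ we have $w\geq\frac34\Lambda$ at $t=0$. Wherever $w\geq\frac12\Lambda$ we have $h\geq(\e H+\frac14\Lambda)g$, and taking the trace gives $H\geq\frac12\Lambda$. By Lemma \ref{lem_bodies}, it is therefore enough to show that $w>\frac12\Lambda$ on $\M\times[0,T)$.

Suppose that $w$ first reaches $\frac12\Lambda$ at $(x_0,t_0)$. For $t\in(0,t_0]$, equations \eqref{eqn_h} and \eqref{eqn_H} and Lemma \ref{lem_ambient} give
\[
(\nabla_t-\Delta)A=|h|^2(h-\e Hg)+O(|h|^2)\geq\tfrac18\Lambda|h|^2g.
\]
Along the boundary, $\mu$ is an eigenvector of $A$, and hence of $e^{-A}$. The mixed components of $\nabla_\mu A$ thus do not contribute to $\p_\mu w$. Using concavity, Lemma \ref{lem_bdry} and \eqref{eqn_bdry}, we obtain
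\begin{equation}\label{eqn_w}
(\p_t-\Delta)w\geq\tfrac18\Lambda|h|^2,\qquad|\p_\mu w|\leq CH.
\end{equation}
The first inequality shows that $x_0\in\p\M$. Choose Fermi coordinates $(x,z)$ about $F(x_0,t_0)$ such that $\p_z=\nu(x_0,t_0)$ at the origin, and let $\Omega_\tau$, $\tau=t_0-t$, be the bodies of Lemma \ref{lem_bodies}.

We spend the positive term in \eqref{eqn_w} to localise in the Gauss image. Set $Z:=\p_z/|\p_z|_{\bar g}$ and $\phi:=1-\langle\nu,Z\rangle\geq0$. By Lemma \ref{lem_ambient}, $|(\p_t-\Delta)\phi|\leq C_1|h|^2$ for some $C_1\geq1$. Along the boundary $Z$ is orthogonal to $\mu$, so \eqref{eqn_bdry} gives
\[
\p_\mu\phi=-h(\mu,Z^\top)-\langle\nu,\bar\nabla_\mu Z\rangle=O(1).
\]
Hence the function $U:=8C_1\Lambda^{-1}(w-\frac12\Lambda)+\phi$ satisfies
\[
(\p_t-\Delta)U\geq0,\qquad|\p_\mu U|\leq C\Lambda^{-1}H,\qquad U\geq\phi,
\]
as well as $U(x_0,t_0)=0$ and $U(\cdot,0)\geq2$. Let $f:=(1-\Lambda^{1/3}U)_+^3$. Then $0\leq f\leq1$, $f(x_0,t_0)=1$, and
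\[
(\p_t-\Delta)f\leq0,\qquad\p_\mu f\leq C\Lambda^{-\frac23}H.
\]
Moreover, $f$ vanishes at $t=0$, and wherever $\phi\geq\Lambda^{-1/3}$.

We now use the weighted form of Huisken's monotonicity formula \cite{Hu90}, \cite{EH} (cf. \cite{Bu}). Write $\rho=\rho_{t_0-t}$. Since $\mu=-\p_1$, we have $\p_\mu\rho=0$ on $\p\M$, and integration by parts gives
\begin{align*}
\frac d{dt}\int_{\M_t}f\rho&=\int_{\M_t}\rho\,(\p_t-\Delta)f+\int_{\p\M_t}\rho\,\p_\mu f\\
&\qquad+\int_{\M_t}f\rho\left(\mathcal E-\big(H+\langle\bar\nabla\log\rho,\nu\rangle\big)^2\right),
\end{align*}
where, regarding $\rho$ as a function on the chart,
\[
\mathcal E:=\p_t\log\rho+\tr_g\bar\nabla^2\log\rho+|\bar\nabla\log\rho|^2=O\left(\frac{|X|}\tau+\frac{|X|^3}{\tau^2}\right).
\]
The boundary of a convex body has area at most $Cs^n$ in any ball of radius $s$, so $\int_{\M_t}\rho|\mathcal E|\leq C\tau^{-1/2}$. Also $t_0\leq C\Lambda^{-2}$, and $\int_{\M_t}f\rho\to\frac12$ as $t\to t_0$. Integrating in time, we find that
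\begin{equation}\label{eqn_mean}
\frac12\leq\int_{\M_{t_0-\tau}}f\rho_\tau+C\Lambda^{-\frac23}\Phi(\tau)+C\Lambda^{-1},\qquad\Phi(\tau):=\int_0^\tau\int_{\p\M_{t_0-s}}H\rho_s\,ds,
\end{equation}
for every $\tau\in(0,t_0]$.

The function $\Phi$ is continuous, and tends to zero as $\tau\to0$, since $H$ is bounded on $\M\times[0,t_0]$ and $\int_{\p\M}\rho_s\leq Cs^{-1/2}$. Taking $\tau=t_0$ in \eqref{eqn_mean} gives $\Phi(t_0)\geq C^{-1}\Lambda^{2/3}$. For large $\Lambda$, we may thus choose $\tau_1\in(0,t_0)$ with $\Phi(\tau_1)=\Lambda^{1/3}$. Then \eqref{eqn_mean} implies that
\[
\int_{\M_{t_0-\tau}\cap\{\phi<\Lambda^{-1/3}\}}\rho_\tau\geq\frac12-C\Lambda^{-\frac13}\qquad\text{for all }\tau\in(0,\tau_1].
\]
On the domain of integration we have $|\hat\nu-\p_z|\leq C\Lambda^{-1/6}$. The Riemannian and Euclidean measures differ by a factor $1+O(\Lambda^{-1})$. After reflecting in $\Pi$ and recalling \eqref{eqn_speed}, we see that the hypotheses of Lemma \ref{lem_flux} hold if $\Lambda$ is large. It follows that $\Lambda^{1/3}=\Phi(\tau_1)\leq2C_0$, which is false for large $\Lambda$.
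\end{proof}

\section{Curvature Pinching in Higher Codimension}

Under \eqref{eqn_pinched}, the gradient term in \eqref{eqn_q} allows a pointwise argument.

\begin{proposition}\label{prop_codim}
There is a constant $\Lambda_0$, depending only on $n$, $k$ and the bounds for the geometry, with the following property. If \eqref{eqn_pinched} holds at $t=0$ for some $\Lambda\geq\Lambda_0$, then $T\leq4n\Lambda^{-2}$, and there is an $\e>0$, depending on $\M_0$, such that
\[
|h|^2\leq(c_n-\e)|H|^2\quad\text{and}\quad|H|\geq\tfrac12\Lambda\qquad\text{on }\M\times[0,T).
\]
\end{proposition}

\begin{proof}
Set $\e:=\Lambda/(4\max_{\M_0}|H|)$, $c:=c_n-\e$ and $q:=|h|^2-c|H|^2$. Then $0<c<\frac23$, and $q\leq-\frac34\Lambda|H|<0$ at $t=0$. Let
\[
a(t):=\left(4\Lambda^{-2}-t/n\right)^{-\frac12},\qquad\text{so that}\quad a(0)=\tfrac12\Lambda,\quad a'=\tfrac1{2n}a^3.
\]
Fix $\psi\in C_c^\infty(\R)$ with $|\psi|\leq1$, $\psi(0)=0$ and $\psi'(0)=1$. For $t<\min\{T,4n\Lambda^{-2}\}$, consider
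\[
\Q:=|\tilde h|^2-c|H|^2+a|H|+b|H|\psi(d|H|).
\]
We will first choose the constant $b$, and then take $\Lambda_0\geq6b$ large. Wherever $\Q\leq0$ and $H\neq0$, we have $|H|\geq(a-b)/c$ and $|\tilde h|\leq|H|$, and hence
\begin{equation}\label{eqn_Q}
|H|\geq a,\qquad|h|\leq2|H|,\qquad\big|\Q-q-a|H|\big|\leq(C+b)|H|.
\end{equation}
In particular, $q\leq0$ at such points. The last bound in \eqref{eqn_Q} also holds at $t=0$, so $\Q<0$ initially. Since $a\to\infty$ as $t\to4n\Lambda^{-2}$, all of our claims follow if $\Q$ stays negative. By \eqref{eqn_Q}, $H$ cannot vanish before $\Q$ does. Suppose that $\Q$ first vanishes at $(x_0,t_0)$.

On the boundary, $d=0$ and $\p_\mu d=-1$. By Lemma \ref{lem_bdry}, \eqref{eqn_bdry} and \eqref{eqn_Q},
\[
\p_\mu\Q\leq(C-b)|H|^2,
\]
with $C$ independent of $b$. We fix $b$ so that the right-hand side is negative. Then $x_0$ is an interior point, and $(\p_t-\Delta)\Q\geq0$ at $(x_0,t_0)$.

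To contradict this, note first that \eqref{eqn_H} gives
\[
(\p_t-\Delta)|H|=|h_1|^2|H|-\frac{|\nabla H|^2-\big|\nabla|H|\big|^2}{|H|}+O(|H|),
\]
and that the fraction is nonnegative. Since $\psi$ has compact support, the function $\Psi(d,y):=y\psi(dy)$ satisfies $|\p_d^i\p_y^j\Psi|\leq Cy^{1+i-j}$ for $y>0$ and $i+j\leq2$. Both $\nabla d$ and $(\p_t-\Delta)d$ are bounded, so
\[
\big|(\p_t-\Delta)\Psi(d,|H|)\big|\leq C|H|^3+C|H|^{-1}|\nabla h|^2.
\]
By Young's inequality, the right-hand side of \eqref{eqn_perturb} obeys the same bound. At $(x_0,t_0)$ we have $q=-a|H|+O(|H|)$. Adding these estimates to \eqref{eqn_q}, we arrive at
\[
(\p_t-\Delta)\Q\leq-\left(\frac15-\frac C{|H|}\right)|\nabla h|^2-a|h_1|^2|H|+\frac{a^3}{2n}|H|+C|H|^3.
\]
Since $|h_1|^2\geq\frac1n|H|^2$ and $\frac12\Lambda\leq a\leq|H|$, for large $\Lambda$ the right-hand side is at most $(C-\frac a{2n})|H|^3<0$. This is the desired contradiction.
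\end{proof}

\section{Ancient Solutions and Convergence}

We call a solution \emph{uniformly pinched} if, for some $\e>0$, one of the following holds at all points and times:
\begin{equation}\label{eqn_uniform}
\text{(a)}\ \ k=1,\ H\geq0\ \text{ and }\ h\geq\e Hg,\qquad\text{(b)}\ \ |h|^2\leq(c_n-\e)|H|^2.
\end{equation}
Either condition implies $|h|\leq|H|$. We need the following known results about connected submanifolds of Euclidean space.

\begin{theorem}\label{thm_known}
Let $n\geq2$.
\begin{enumerate}
\item A complete submanifold with bounded, nowhere vanishing mean curvature is compact if it satisfies \textup{(a)}, or if it satisfies \textup{(b)} and $n\geq3$.
\item A compact, uniformly pinched ancient solution with nowhere vanishing mean curvature is a family of shrinking round spheres.
\end{enumerate}
\end{theorem}

In case (a), the first statement is Hamilton's theorem \cite{Ha} (the hypersurface bounds a convex region by \cite{Sa}), and the second is due to Huisken and Sinestrari \cite{HS}. In case (b), both are due to Lynch and Nguyen \cite{LN}, who derive the first from a theorem of Ni and Wu \cite{NW}.

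\begin{lemma}\label{lem_ancient}
Consider a complete, connected, uniformly pinched solution without boundary in $\R^{n+k}$, $n\geq2$, which is defined and has bounded curvature for $t\in(-\infty,0]$. If $H\not\equiv0$ at $t=0$, then it is a family of shrinking round spheres.
\end{lemma}

\begin{proof}
The function $H$ in case (a), and the function $c_n|H|^2-|h|^2$ in case (b), is a nonnegative supersolution of the heat equation, by \eqref{eqn_H} and \eqref{eqn_q}. It vanishes exactly where $h$ does. If it had a zero, the strong maximum principle would give $h\equiv0$ at earlier times. As the curvature is bounded, the maximum principle for $|h|^2$ would then give $h\equiv0$ at $t=0$. So $H$ vanishes nowhere.

By Theorem \ref{thm_known}, it only remains to prove compactness in case (b) when $n=2$. Here the Gauss curvature satisfies $\kappa=\frac12(|H|^2-|h|^2)\geq\frac14|h|^2>0$. If the surface were noncompact, then by Cohn-Vossen's theorem it would be diffeomorphic to $\R^2$, with $\int\kappa\leq2\pi$, and so $\int|h|^2<\infty$. M\"uller and \v Sver\'ak \cite[Section 4]{MS} show that a complete immersed plane with $\int|h|^2<\infty$ has $\int\kappa=2\pi(1-m)$, where the integer $m\geq1$ is the multiplicity of its end. This is incompatible with $\kappa>0$.
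\end{proof}

\subsection{Convergence to round half-points}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_codim}]
By Proposition \ref{prop_convex} or \ref{prop_codim}, the solution is uniformly pinched and $T<\infty$. Hence $\lambda(t):=\max_{\M\times[0,t]}|H|$ tends to infinity as $t\to T$. From now on, constants may depend on the solution.

\emph{Step 1.} Suppose that $t_j\to T$ and $|H(x_j,t_j)|\geq\alpha\lambda(t_j)$ for a fixed $\alpha>0$. Dilate by $\lambda(t_j)$ about $(x_j,t_j)$, and pass to a limit as in Section \ref{sec_compact}. Condition \eqref{eqn_uniform} is scale-invariant, so Lemma \ref{lem_ancient} applies to the limit, or to its double if it has boundary. In particular, the limit is compact. Since $\M$ is connected, the convergence takes place on all of $\M$, and the limit has nonempty boundary. Its double is a shrinking sphere, so the limit is a shrinking hemisphere.

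\emph{Step 2.} We claim that Step 1 applies to every sequence with $t_j\to T$. Given $t$, choose $s\leq t$ with $\max_{\M_s}|H|=\lambda(t)$. Then $\lambda(s)=\lambda(t)$, and $s\to T$ as $t\to T$. By Step 1, we have $\min_{\M_s}|H|\geq\frac12\lambda(t)$ once $t$ is close to $T$. By \eqref{eqn_uniform}, $\M_s$ then satisfies \eqref{eqn_convex} or \eqref{eqn_pinched} with $\Lambda=\frac14\e\lambda(t)$, which exceeds $\Lambda_0$ for $t$ close to $T$. Applying the corresponding proposition from time $s$ onwards gives $\min_{\M_t}|H|\geq\frac18\e\lambda(t)$, and the claim follows.

Consequently, the scale-invariant quantity $\p_t|H|^{-2}$ converges uniformly to $-\frac2n$, its value on the shrinking hemisphere. With $r:=\sqrt{2n(T-t)}$, integration gives $r|H|\to n$ uniformly. Thus $|H|$ is integrable in time. Since the diameter of $\M_t$ is $O(r)$, the maps $F(\cdot,t)$ converge to a point $p\in\Sb$, and $\M_t$ lies within distance $O(r)$ of $p$. In Fermi coordinates about $p$, every sequence of times tending to $T$ has a subsequence along which $r^{-1}\M_t$ converges smoothly to a unit hemisphere. In particular, $r|\ho|\to0$ and $|\nabla^jh|\leq C_jr^{-j-1}$ for every $j$.

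\emph{Step 3.} It remains to show that this hemisphere is independent of the sequence, and is centred at the origin. Let
\[
I(t):=\int_{\M_t}\left(|\tilde h|^2-\tfrac1n|H|^2\right)=\int_{\M_t}|\ho|^2+O(r^{n-1}).
\]
By \eqref{eqn_R}, $R_1-\frac1nR_2\leq\frac1n|H|^2|\ho|^2+2|\ho|^4$. Using \eqref{eqn_perturb} in the interior, and Lemma \ref{lem_bdry} and \eqref{eqn_bdry} on the boundary, we obtain
\[
I'\leq-2\int_{\M_t}|\nabla\ho|^2+\frac{2n-n^2+o(1)}{r^2}\int_{\M_t}|\ho|^2+Cr^{n-3}.
\]
A round hemisphere has a parallel normal frame, and carries no nonzero parallel traceless symmetric two-tensor. Normal-valued tensors of this type therefore satisfy a Poincar\'e inequality, and this persists on smoothly nearby submanifolds. So there is a $\beta>0$ such that $\int|\nabla\ho|^2\geq\beta r^{-2}\int|\ho|^2$ for $t$ close to $T$. Since $r'=-n/r$, the function $J:=r^{2-n}I$ then satisfies
\[
J'\leq-\beta r^{-2}J+Cr^{-1}.
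\]
Integrating, we see that $J$, and hence $r^{2-n}\int|\ho|^2$, is bounded above by a multiple of a positive power of $r$. Interpolation with the derivative bounds from Step 2, together with the Codazzi equation, gives
\[
r|\ho|+r^2|\nabla H|+r^3|\nabla^2H|\leq Cr^\sigma
\]
for some $\sigma\in(0,1)$.

Regard $H$ as a vector in the Fermi chart. The tangential part of $\bar\nabla_tH$ is $-\langle H,\nabla_iH\rangle e_i$, so \eqref{eqn_H} becomes
\[
\p_tH=\tfrac1n|H|^2H+O(r^{\sigma-3}).
\]
It follows that $\p_t|H|^{-2}=-\frac2n+O(r^\sigma)$, and so $r^2|H|^2=n^2+O(r^\sigma)$. Therefore $\p_t(rH)=O(r^{\sigma-2})$, which is integrable up to time $T$. Hence $-\frac1nrH$ converges uniformly to a map $F_\infty:\M\to\R^{n+k}$, and
\[
\frac1rF(\cdot,t)=-\frac1r\int_t^TH(\cdot,s)\,ds\longrightarrow F_\infty
\]
uniformly. Every limiting hemisphere is thus equal to $F_\infty(\M)$. Its centre is the limit of $r^{-1}F+\frac1nrH$, which is the origin.
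\end{proof}

\end{document}
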